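\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The space-time trade-off for arbitrary operators]
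{The space-time trade-off in dynamical sampling for arbitrary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a bounded operator on $\ell^2(I)$ and let $Y=\{A^lf(i): i\in\Omega,\ 0\le l<L\}$. We ask how small $\Omega$ can be if every $f$ is to be recovered stably from $Y$ for some finite $L$. We answer this with no assumption on $A$. If $m$ is the largest number of independent approximate eigenvectors per site, with a common eigenvalue, then the proportion of sensors that must be kept in a finite set of sites is, in the worst case, between $m$ and $m(1+\log(1/m))$. The lower bound is attained and the upper bound is asymptotically attained. In particular, time can be traded for space without limit if and only if $m=0$. The core of the result is a theorem on matrices in which neither $L$ nor the stability constant depends on the dimension, and the sensors are chosen at random up to a small correction. As an application we characterize the local operators on $\ell^2(\Z^d)$ that have sampling sets of arbitrarily small Beurling density. For a convolution operator without eigenvalues on any countable group, we show that $L$ time samples save a factor of order $L/\log L$ in space.
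\end{abstract}

\maketitle

\section{Introduction}

In dynamical sampling, a signal that evolves in time is measured repeatedly by sensors that are too few to determine it at any one instant. The hope is that the repeated measurements make up for the missing sensors. This idea goes back to Lu and Vetterli \cite{LV09} and to Aldroubi, Davis and Krishtal \cite{ADK15}. Aldroubi, Cabrelli, Molter and Tang \cite{ACMT} formulated it for a general operator. They asked which evolutions allow such an exchange, where the sensors should go, and how many iterations are required.

The setting is as follows. Let $I$ be finite or countable, let $\{e_i\}$ be the standard basis of $\ell^2(I)$, and let $P_E$ be the orthogonal projection onto $\ell^2(E)$ for $E\subseteq I$. Given a bounded operator $A$, we call $\Omega\subseteq I$ an \emph{$(L,c)$-sampling set} if
\begin{equation}\label{samp}
\sum_{i\in\Omega}\sum_{l=0}^{L-1}|A^lf(i)|^2\ge c\|f\|^2\qquad\text{for all } f\in\ell^2(I).
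\end{equation}
Equivalently, $S_{\Omega,L}:=\sum_{l<L}A^{*l}P_\Omega A^l\ge c$. We say that $\Omega$ is an \emph{$L$-sampling set} if this holds for some $c>0$, and a \emph{sampling set} if it holds for some finite $L$ and some $c>0$. The upper bound in \eqref{samp} is automatic, so $\Omega$ is $L$-sampling exactly when $\{A^{*l}e_i:i\in\Omega,\ l<L\}$ is a frame.

\begin{problem}\label{prob}
Determine how small a proportion of the sites a sampling set can occupy. In particular, characterize the operators for which this proportion can be made arbitrarily small.
\end{problem}

A general index set has no geometry, so we first measure proportions on finite sets. Let $\delta(A)$ be the infimum of the numbers $\rho$ with the following property: there are $L$ and $c>0$ such that, for every finite $F\subseteq I$, some $(L,c)$-sampling set satisfies $|\Omega\cap F|\le\rho|F|$. The point is that $L$ and $c$ do not depend on $F$. We will compare $\delta(A)$ with a spectral quantity.

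\begin{definition}\label{def}
Let $\eta>0$. A subspace $V$ is an \emph{$\eta$-eigenspace} if there is $\la\in\C$ with $\|(A-\la)f\|\le\eta\|f\|$ for all $f\in V$. For finite $E\subseteq I$, let $n_\eta(E)$ be the largest dimension of an $\eta$-eigenspace contained in $\ell^2(E)$. The \emph{multiplicity per site} of $A$ is
\[
m(A)=\lim_{\eta\to0}\ \sup_{0<|E|<\infty}\frac{n_\eta(E)}{|E|}.
\]
A weight $w:I\to[0,1]$ is \emph{$\eta$-admissible} if $w(E):=\sum_{i\in E}w(i)\ge n_\eta(E)$ for all finite $E$. It is \emph{admissible} if this holds for some $\eta>0$.
\end{definition}

Multiplying $A$ by a nonzero scalar does not change $m(A)$, $\delta(A)$, the sampling sets or the admissible weights. We may therefore assume that $\|A\|\le1$. Counting dimensions gives a necessary condition.

\begin{lemma}\label{nec}
If $\|A\|\le1$ and $\Omega$ is $(L,c)$-sampling, then $\one_\Omega$ is $\eta$-admissible for $\eta<\min(1,2^{-L}\sqrt c)$.
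\end{lemma}

\begin{proof}
If $n_\eta(E)>|\Omega\cap E|$, there is a unit vector $f$ that vanishes on $\Omega$ and satisfies $\|(A-\la)f\|\le\eta$. Then $|\la|\le2$ and $\|P_\Omega A^lf\|\le\|A^lf-\la^lf\|\le2^l\eta$. Hence $c\le4^L\eta^2$, a contradiction.
\end{proof}

Our purpose is to show that, up to a logarithm that cannot be removed, this count is the only obstruction.

\subsection{Connections to other fields}

In \cite{ACMT} the sampling sets of a matrix are described through its Jordan form. In infinite dimensions, \cite{ACMT} treats diagonalizable self-adjoint operators, and stable recovery from finitely many sensors then requires infinitely many time samples. That theory was extended to normal operators in \cite{CMPP}; see \cite{survey} for later developments. Results on the density of point sensors have concentrated on convolution operators. For example, when the symbol on the circle is real, even, continuous and strictly decreasing on a half period, a sublattice of $\Z$ together with a sparse periodic set is sampling \cite{ADK15}. See \cite{HNTX} for further results on $\ell^2(\Z)$ and \cite{AGHJKR} for bandlimited functions. These arguments rest on the Fourier transform.

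In control theory, \eqref{samp} is called exact observability \cite{DMM}. There is a large literature on testing a given observation operator against approximate eigenvectors; see \cite{HS} and its references. Problem \ref{prob} asks instead for the best choice of sensors. For matrices, and with no requirement of stability, this is the dual of Olshevsky's minimal controllability problem \cite{Ols}. It contains the hitting set problem, and logarithmic losses are familiar there \cite{Lov,Alon}. Arguments with exact ranks do not give a bound for $L$ or $c$ that is independent of the dimension, so they do not pass to infinite dimensions.

Lemma \ref{nec} is in the spirit of Landau's density conditions \cite{Lan}, and our converse is a dynamical counterpart of restricted invertibility \cite{BT}. Several ideas in the proofs come from elsewhere. Ultraproducts of diagonal algebras and paving in the trace $2$-norm were used by Popa \cite{Popa}. Adding elements by Poisson clocks is a device from submodular optimization \cite{CCPV}. The use of the Kadison--Singer theorem \cite{MSS}, by repeated halving, to sample a small remaining subspace follows \cite{NOU,BvV}. The change of scale in Subsection \ref{conv} is modeled on \cite{Bar,For}. The main new step is Lemma \ref{key}, which takes the place of the Jordan form.

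\subsection{Contribution and organization}

Throughout the paper,
\[
h(x)=x\big(1+\log(1/x)\big)\quad(0<x\le1),\qquad h(0)=0.
\]
This function is continuous, increasing and concave.

Section \ref{FD} deals with matrices. To see what is at stake, consider the cyclic shift $U$ on $\C^n$ and the matrix
\[
R=\frac1n\begin{pmatrix}1&&\\&\ddots&\\&&n\end{pmatrix}
+\frac1n\begin{pmatrix}1&\cdots&1\\\vdots&&\vdots\\1&\cdots&1\end{pmatrix}.
\]
Both have simple eigenvalues and eigenvectors with no zero entry. By \cite{ACMT}, a single sensor determines $f$ in both cases. Now fix $L$ and $c\le1$ and let $n$ grow. For $U$, about $n/L$ equally spaced sensors form an $(L,c)$-sampling set. For $R$, no sensor at all can be removed, because $\|(R-i/n)e_i\|=n^{-1/2}$. Theorem \ref{fin} shows that approximate eigenspaces account for this difference in general: an admissible weight of mean $\bar w$ yields a sampling set of about $h(\bar w)n$ points, with constants independent of $n$. Theorem \ref{rand} shows that the sensors can be drawn at random and then corrected.

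Section \ref{ID} deals with infinite dimensions. Our main result, Theorem \ref{main}, states that
\[
m(A)\le\delta(A)\le h(m(A))
\]
for every bounded operator. Neither bound can be improved (Subsection \ref{sharp}). For local operators on $\ell^2(\Z^d)$, which need not be normal or translation invariant, Theorem \ref{local} gives the corresponding two-sided estimate for the Beurling density. Theorem \ref{group} determines the number of iterations, up to a logarithm, for convolution operators on amenable groups. Its existence part holds on all countable groups.

All our results concern finitely many time samples. Except in Theorem \ref{group}, the number $L$ comes from a compactness argument and we have no explicit bound for it.

\section{Finite dimensional case}\label{FD}

\subsection{General linear transformations}

Here $I=\{1,\dots,n\}$. For later use we allow a second matrix $C$, which represents measurements that are available for free. The case of Problem \ref{prob} is $C=0$. Let $\|A\|,\|C\|\le1$, and in this section write
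\[
S_{\Omega,L}=\sum_{l<L}A^{*l}(P_\Omega+C^*C)A^l .
\]
A weight $w:I\to[0,1]$ is \emph{$\eta$-admissible for $(A,C)$} if $\dim V\le w(E)$ whenever $V\subseteq\ell^2(E)$ is a subspace on which, for some $\la\in\C$,
\[
\|(A-\la)f\|^2+\|Cf\|^2\le\eta^2\|f\|^2 .
\]

\begin{theorem}\label{fin}
Given $\eta,\eps>0$, there are $L\in\N$ and $c>0$ with the following property. Let $A,C$ be $n\times n$ contractions, with $n$ arbitrary. Let $w$ be $\eta$-admissible for $(A,C)$, and put $\bar w=w(I)/n$. Then there is $\Omega\subseteq I$ such that
\[
|\Omega|\le(h(\bar w)+\eps)\,n\qquad\text{and}\qquad S_{\Omega,L}\ge c .
\]
\end{theorem}

This follows from a more precise statement about where to put the sensors.

\begin{theorem}\label{rand}
Given $\eta>0$, $0<\eps<1$ and $t\ge0$, there are $L\in\N$ and $c>0$ with the following property. Let $A,C$ be $n\times n$ contractions and let $w:I\to[\eps,1]$ be $\eta$-admissible for $(A,C)$. Let $\Omega_0$ contain each $i$ independently with probability $1-e^{-tw(i)}$. Then to every outcome $\Omega_0$ one can assign a set $\Omega_1$ so that
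\[
S_{\Omega_0,L}+P_{\Omega_1}\ge c\qquad\text{and}\qquad\E|\Omega_1|\le(e^{-t}+\eps)\,n .
\]
\end{theorem}

Note that the sensors in $\Omega_1$ are read only at time zero.

\subsection{Adding a few sensors}

We first show that a small spectral subspace can be removed with few sensors. We use Kathuria's form of the Kadison--Singer theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Kat}}]\label{KS}
Let $B_1,\dots,B_N$ be complex positive semidefinite matrices with $\sum B_i=1$, $\|B_i\|\le\beta$ and $\rank B_i\le k$. Then there are signs such that $\|\sum\pm B_i\|\le10^4\sqrt{\beta\log(2k)}$.
\end{theorem}

Outside Subsection \ref{conv} we need only $k\le2$. That case was known earlier, with a different constant \cite{MSS,Bra}.

\begin{lemma}\label{part}
Let $\{B_i\}_{i\in J}$ be a countable family of positive operators on a Hilbert space with $T=\sum B_i\le1$, $\|B_i\|\le\beta$ and $\rank B_i\le k$. Let $r$ be a power of $2$ with $r\beta\log(2k)\le c_0:=10^{-10}$. Then there is a partition $J=J_1\cup\dots\cup J_r$ such that
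\[
\frac1{2r}-(1-T)\ \le\ \sum_{i\in J_j}B_i\ \le\ \frac2r,\qquad j=1,\dots,r.
\]
\end{lemma}

\begin{proof}
Let $J$ be finite, so that we may work in the span of the ranges of the $B_i$. Write $1-T$ as a sum of positive rank one operators of norm at most $\beta$ and add them to the family. This reduces the claim to the case $T=1$.

We halve the family repeatedly. Suppose that a class obtained after $l$ steps has sum $T'\ge2^{-l-1}$. Theorem \ref{KS}, applied to the operators $T'^{-1/2}B_iT'^{-1/2}$, splits it into two classes whose sums lie between $(1-\xi_l)T'/2$ and $(1+\xi_l)T'/2$. Here $\xi_l=10^4(2^{l+1}\beta\log(2k))^{1/2}$. Since $\sum_{2^l<r}\xi_l<1/2$, we have $\prod(1-\xi_l)\ge1/2$ and $\prod(1+\xi_l)\le2$. So the process continues up to $r$ classes and gives the claim.

If $J$ is infinite, apply this to finite sets increasing to $J$. Pass to a subsequence along which the class of each index is eventually constant, and use dominated convergence in the sums $\sum\langle B_if,f\rangle$.
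\end{proof}

\begin{lemma}\label{repair}
For $0<\eps<1$ there is $\alpha=\alpha(\eps)>0$ with the following property. Let a finite or countable set $I$ be partitioned into finite sets $Q$ with $|Q|\ge1/\alpha$. Let $G\ge0$ be a bounded operator on $\ell^2(I)$, let $0<\theta\le1$, and put $P=\one_{[0,\theta]}(G)$. If $\|PP_Q\|_{\HS}^2\le\alpha|Q|$ for all $Q$, then there is $\Omega\subseteq I$ such that $|\Omega\cap Q|\le\eps|Q|$ for all $Q$ and $G+P_\Omega\ge\alpha\theta$.
\end{lemma}

\begin{proof}
Fix a power of two $r\ge4/\eps$, and put $\beta=c_0/(r\log4)$ and $\alpha=\eps\beta/2$. The set $H=\{i:\|Pe_i\|^2>\beta\}$ satisfies $|H\cap Q|\le\eps|Q|/2$. Let $\mathcal Q$ be the collection of the sets $Q$. For $i\in Q\setminus H$ define, on $\ran P\oplus\ell^2(\mathcal Q)$,
\[
B_i=(Pe_i)(Pe_i)^*\oplus|Q|^{-1}e_Qe_Q^* .
\]
Apply Lemma \ref{part} with $k=2$ and let $\Omega=J_1\cup H$. The upper estimate gives $|J_1\cap Q|\le2|Q|/r\le\eps|Q|/2$. The lower estimate gives $PP_\Omega P\ge P/(2r)$. Therefore
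\[
\|f\|^2\le2r\|P_\Omega Pf\|^2+\|(1-P)f\|^2\le4r\|P_\Omega f\|^2+(4r+1)\|(1-P)f\|^2 .
\]
It remains to note that $1-P\le G/\theta$ and $\alpha\le1/(5r)$.
\end{proof}

\begin{lemma}\label{repair2}
For $0<\eps<1$ and $0<\theta\le1$ there is $c>0$ with the following property. If an $n\times n$ matrix $G\ge0$ has $k$ eigenvalues in $[0,\theta]$, then $G+P_\Omega\ge c$ for some $\Omega$ with $|\Omega|\le k+\eps n$.
\end{lemma}

\begin{proof}
Let $P=\one_{[0,\theta]}(G)$. By the Cauchy--Binet formula, the determinants of $PP_{\Omega'}P$ on $\ran P$ add up to $1$ as $\Omega'$ runs over the sets of size $k$. So for one such set the matrix $G'=1-P+PP_{\Omega'}P$ satisfies $0\le G'\le1$ and $\det G'\ge2^{-n}$. Let $\alpha=\alpha(\eps)$ and $\theta'=2^{-1/\alpha}$. Then $G'$ has at most $\alpha n$ eigenvalues in $[0,\theta']$, and none if $n<1/\alpha$. Using Lemma \ref{repair} with $Q=I$ when $n\ge1/\alpha$, we find $\Omega''$ with $|\Omega''|\le\eps n$ and $G'+P_{\Omega''}\ge\alpha\theta'$. Since $G'\le3(1-P)+2P_{\Omega'}\le3G/\theta+2P_{\Omega'}$, we can take $\Omega=\Omega'\cup\Omega''$.
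\end{proof}

\subsection{Proofs}

Both theorems rest on the next proposition.

\begin{proposition}\label{few}
Given $\eta,\eps,t$ as in Theorem \ref{rand}, there is $L$ such that, for all data in that theorem, the expected number of eigenvalues of $S_{\Omega_0,L}$ in $[0,1/L]$ is at most $(e^{-t}+\eps/2)n$.
\end{proposition}

Suppose that this is false, and let $(n_j,A_j,C_j,w_j)$ be a counterexample for $L=j$. We pass to a limit in which ranks can be counted exactly.

Attach to the sites $i\le n_j$ independent Poisson clocks with rates $w_j(i)$. The set of sites whose clock has rung by time $t$ has the law of $\Omega_0$. Let $\M_j$ be the algebra of bounded random $n_j\times n_j$ matrices, with the trace $\tau_j=n_j^{-1}\E\tr$. Fix a free ultrafilter $\omega$ on $\N$. The tracial ultraproduct $\M$ consists of the bounded sequences $(X_j)$, modulo those with $\lim_\omega\tau_j(X_j^*X_j)=0$. It is a von Neumann algebra with the faithful normal tracial state $\tau=\lim_\omega\tau_j$; see \cite[Appendix A]{SS}. Continuous functions of self-adjoint elements are computed term by term. We let $\M$ act on $L^2(\M,\tau)$ and write $\|X\|_2^2=\tau(X^*X)$. The projections onto $(\ker X)^\perp$ and $\overline{\ran X}$ have the same trace, which we call $\rank X$.

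Sequences of random diagonal matrices form an abelian von Neumann subalgebra $\D$, whose projections are represented by diagonal projections. We identify $(\D,\tau)$ with $L^\infty(\mathcal X,\mu)$ for a probability space $(\mathcal X,\mu)$. Taking diagonals defines a positive, trace preserving $\D$-bimodule map $\Delta:\M\to\D$. Until the end of the proof of Proposition \ref{few}, $A$, $C$ and $w$ denote the classes of $(A_j)$, $(C_j)$ and $(\operatorname{diag}w_j)$. Thus $w\in\D$ and $\eps\le w\le1$.

Admissibility passes to the limit in the following form.

\begin{lemma}\label{transfer}
Let $p\in\D$ and $q\in\M$ be projections with $q\le p$, $Cq=0$ and $\|(A-\la)q\|\le\eta/2$ for some $\la\in\C$. Then $\tau(q)\le\tau(wp)$.
\end{lemma}

\begin{proof}
Represent $p$ by $(P_{E_j})$, with random sets $E_j$. Let
\[
Y=p\big((A-\la)^*(A-\la)+C^*C\big)p+\eta^2(1-p),
\]
and define $Y_j$ in the same way. Choose a continuous $\chi$ on $[0,\infty)$ with $\one_{[0,\eta^2/4]}\le\chi\le\one_{[0,\eta^2)}$. Admissibility gives $\tr\chi(Y_j)\le w_j(E_j)$, so $\tau(\chi(Y))\le\tau(wp)$. Since $qYq\le\eta^2q/4$, the ranges of $q$ and $\one_{(\eta^2/4,\infty)}(Y)$ meet only in $0$. Hence $\tau(q)\le\tau(\one_{[0,\eta^2/4]}(Y))\le\tau(\chi(Y))$.
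\end{proof}

Annihilating polynomials play a central role in \cite{ACMT}, and they have an analogue here. Call a projection $q\in\M$ \emph{invariant} if $Aq=qAq$. For such $q$ and $u=\sum u_az^a\in\C[z]$, put
\[
\|u\|_x^2=\sum_{a,b}u_a\overline{u_b}\,\Delta(A^aqA^{*b})(x),\qquad x\in\mathcal X .
\]
We have $AqA^*\le q$. Testing on polynomials with rational coefficients shows that, off a single null set, $\|\cdot\|_x$ is a seminorm and $\|zu\|_x\le\|u\|_x$. Its null space is therefore an ideal of $\C[z]$. Let $\pi^q_x$ be the monic generator of this ideal and let $k_q(x)$ be its degree. If the ideal is zero, put $\pi_x^q=0$ and $k_q(x)=\infty$. Both depend measurably on $x$. When $k_q(x)<\infty$, multiplication by $z$ is a contraction on $\C[z]/(\pi^q_x)$, so the roots of $\pi_x^q$ lie in the closed unit disk.

For $u=\sum u_az^a\in\D[z]$ write $u(A)=\sum u_aA^a$, with the coefficients on the left, and $u_x=\sum u_a(x)z^a$. Since $\Delta(u(A)qu(A)^*)(x)=\|u_x\|_x^2$,
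\begin{equation}\label{ann}
u(A)q=0\quad\Longleftrightarrow\quad\pi^q_x\text{ divides }u_x\text{ for almost every }x .
\end{equation}
If $q'\le q$ is also invariant, then $\pi^{q'}_x$ divides $\pi^q_x$ almost everywhere.

One should think of $k_q(x)$ as the number of independent measurements that a sensor at $x$ makes on $\ran q$.

\begin{lemma}\label{key}
If $q$ is invariant and $Cq=0$, then
\begin{equation}\label{keyineq}
\tau(q)\le\int w\,k_q\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Since $w\ge\eps$, we may assume that $k_q$ is integrable.

\emph{Step 1: discarding a small set of sites.}
Let $\nu(B)$ be the integral over $x$ of the number of roots of $\pi_x^q$ in $B$. This is a finite Borel measure on $\C$. Translate the dyadic grid so that its lines, in all generations, are $\nu$-null. Given $K\in\N$, $\gamma>0$ and a compact set $Z$ that misses all these lines, let $\mathcal Y$ be the set of $x$ for which at least one of the following fails:
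\begin{equation}\label{tame}
\begin{gathered}
k_q(x)\le K,\qquad\text{all roots of $\pi^q_x$ lie in }Z,\\
\text{distinct roots of $\pi^q_x$ are at least $\gamma$ apart.}
\end{gathered}
\end{equation}
By the inner regularity of $\nu$, we can choose $K,\gamma,Z$ so that $\mu(\mathcal Y)$, and hence $\int_{\mathcal Y}k_q\,d\mu$, is as small as we wish.

Let $q'$ be the projection onto the common kernel in $\ran q$ of the operators $\one_{\mathcal Y}A^l$, $l\ge0$. It is invariant and $\pi_x^{q'}=1$ on $\mathcal Y$. Put $\mathcal Y_k=\mathcal Y\cap\{k_q=k\}$. Division by $\pi^q_x$ and \eqref{ann} show that every $\one_{\mathcal Y_k}A^lq$ is a $\D$-linear combination of those with $l<k$. Each of these has rank at most $\mu(\mathcal Y_k)$. Hence
\[
\tau(q)-\tau(q')\le\sum_kk\,\mu(\mathcal Y_k)=\int_{\mathcal Y}k_q\,d\mu .
\]
As $k_{q'}\le k_q$, it suffices to prove \eqref{keyineq} for $q'$. So we assume from now on that \eqref{tame} holds almost everywhere. This assumption and the condition $Cq=0$ pass to invariant subprojections.

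\emph{Step 2: a splitting principle.}
Let $g_j\in\C[z]$ be polynomials whose derivatives of orders $0,\dots,K$ converge uniformly on $Z$. The remainder $r_{j,x}$ of $g_j$ modulo $\pi^q_x$ is the Hermite interpolant of $g_j$ at the roots of $\pi_x^q$. By \eqref{tame}, its coefficients converge uniformly in $x$. Thus $r_j\to u$ in $\D[z]$, and by \eqref{ann}
\[
g_j(A)q=r_j(A)q\longrightarrow U:=u(A)q\qquad\text{in norm.}
\]
It follows that $U$ maps $\ran q$ into itself and commutes with $A$ there. Moreover, for $v\in\D[z]$,
\begin{equation}\label{mult}
v(A)U=\lim_j\,(vg_j)(A)q=\lim_j\,(vr_j)(A)q=(vu)(A)q .
\end{equation}
The first equality holds because $g_j$ has scalar coefficients.

Let $q_1$ and $q_2$ be the projections onto $\ker U\cap\ran q$ and $\overline{\ran U}$. They are invariant subprojections of $q$, and $\tau(q_1)+\tau(q_2)=\tau(q)$. Let $d_x=\gcd(u_x,\pi^q_x)$ and $v_x=\pi_x^q/d_x$. These monic polynomials depend measurably on $x$ and have bounded coefficients. From $u(A)q_1=0$ we see that $\pi_x^{q_1}$ divides $d_x$. From \eqref{mult} and \eqref{ann} we get $v(A)q_2=0$, so $\pi_x^{q_2}$ divides $v_x$. Consequently
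\[
k_{q_1}+k_{q_2}\le k_q,
\]
and \eqref{keyineq} holds for $q$ if it holds for $q_1$ and $q_2$.

\emph{Step 3: reduction to simple roots.}
Fix a generation of the grid. The set $Z$ lies in the interior of a finite union of disjoint closed squares, obtained by slightly shrinking squares of that generation. By Runge's theorem and Cauchy's estimates, a function that is constant on each square can be approximated by polynomials, uniformly on $Z$ together with its first $K$ derivatives.

Apply this to the function that sends each square of generation $j$ to its center, and subtract the approximating polynomial from $z$. We obtain polynomials with $g_j\to0$, $g_j'\to1$ and $g_j^{(l)}\to0$ for $2\le l\le K$, uniformly on $Z$. The resulting $u_x$ vanishes at each root of $\pi_x^q$ and has derivative $1$ at each multiple root. So $d_x$ is the product of the distinct linear factors of $\pi_x^q$. Hence $\pi_x^{q_1}$ has simple roots, and $k_{q_2}\le\max(k_q-1,0)$. By induction on $\|k_q\|_\infty$, it is enough to prove \eqref{keyineq} when all roots are simple.

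\emph{Step 4: reduction to one square.}
Assume that all roots are simple, and take a generation whose squares have diameter less than $\min(\gamma,\eta/2)$. Let $Q$ be one of the finitely many squares that meet $Z$. Apply Step 2 to polynomials that approximate $\one_Q$. Then $\pi_x^{q_2}$ has all its roots in $Q$, and $\pi_x^{q_1}$ has none there. Repeating this with $q_1$ and the other squares, we reduce to the case in which all roots lie in a single square $Q$.

Now \eqref{tame} forces $k_q\le1$. Let $p=k_q$, which is a projection in $\D$. Write $\pi^q_x=z-\Lambda(x)$ where $p(x)=1$, and put $\Lambda(x)=0$ elsewhere. By \eqref{ann}, $(1-p)q=0$ and $pAq=\Lambda q$. Since $q$ is invariant and $q\le p$, we get $Aq=pAq=\Lambda q$. If $\la$ is the center of $Q$, then $\|(A-\la)q\|\le\|(\Lambda-\la)p\|\le\eta/2$. Lemma \ref{transfer} gives $\tau(q)\le\tau(wp)=\int wk_q\,d\mu$.
\end{proof}

Let $p_s\in\D$ be the projection onto the sites whose clock has rung by time $s$. Let $q_s$ be the projection onto the common kernel of the operators $p_sA^l$ and $CA^l$, $l\ge0$. It is invariant, $Cq_s=0$, and it decreases with $s$. Put $\varphi(s)=\tau(q_s)$. The next lemma says that sensors added during a short time make almost independent measurements.

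\begin{lemma}\label{gain}
For every $s\ge0$,
\[
\liminf_{\sigma\downarrow0}\frac{\varphi(s)-\varphi(s+\sigma)}{\sigma}\ge\int w\,k_{q_s}\,d\mu .
\]
\end{lemma}

\begin{proof}
The sequences of matrices that depend only on the clocks up to time $s$ form a von Neumann subalgebra $\M^s$ of $\M$. It is preserved by $\Delta$. It contains $A$, $C$ and $p_s$, and hence $q_s$. Let $p$ be the projection onto the sites whose clock rings during $(s,s+\sigma]$. These events are independent of each other and of the past, and each has probability at most $\sigma$. Computing with matrix entries, we obtain for $X\in\M^s$
\begin{equation}\label{indep}
\begin{aligned}
\tau(p\,\Delta X)&=\tau\big((1-e^{-\sigma w})\Delta X\big),\\
\|p(X-\Delta X)p\|_2&\le\sigma\|X\|_2 .
\end{aligned}
\end{equation}

Fix $K\in\N$ and $\theta>0$. We work with $K\times K$ matrices over $\M$, with the trace $\Tr=\tr\otimes\tau$, and we let $p$ and $\Delta$ act entrywise. Put
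\[
T=(A^aq_sA^{*b})_{0\le a,b<K},\qquad H=\Delta T,\qquad\Pi=\one_{[\theta,\infty)}(H).
\]
By the definition of $k_{q_s}$, the scalar matrix $H(x)$ has rank $\min(K,k_{q_s}(x))$. Let $R$ equal $H^{-1/2}$ on $\ran\Pi$ and zero on its complement, and let $T'=RTR$. Then $\Delta T'=\Pi$. All these matrices have entries in $\M^s$, and $p$ commutes with $R$ and $\Pi$.

We have $pTp=WW^*$, where $W$ is the column $(pA^aq_s)_{a<K}$. This column vanishes on the ranges of $1-q_s$ and $q_{s+\sigma}$. Therefore
\[
\varphi(s)-\varphi(s+\sigma)\ge\rank(pTp)\ge\rank(pT'p).
\]
If $N$ is the projection onto the kernel of $pT'p$, then
\[
\|pT'p-p\Pi\|_2^2\ge\|p\Pi N\|_2^2=\Tr(p\Pi N)\ge\Tr(p\Pi)-\rank(pT'p).
\]
Combining these estimates with \eqref{indep} gives
\[
\varphi(s)-\varphi(s+\sigma)\ge\int(1-e^{-\sigma w(x)})\rank\Pi(x)\,d\mu(x)-\sigma^2\|T'\|_2^2 .
\]
Note that $T'$ does not depend on $\sigma$. Divide by $\sigma$, and let first $\sigma\to0$, then $\theta\to0$, and finally $K\to\infty$.
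\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
By Lemmas \ref{key} and \ref{gain}, the nonincreasing function $\varphi$ satisfies $\varphi'\le-\varphi$ almost everywhere. If $\varphi(t)>0$, then $-\log\varphi$ is nonnegative and nondecreasing on $[0,t]$, with derivative at least $1$ almost everywhere. So in every case $\tau(q_t)\le e^{-t}$.

The kernel projections of $S_L=\sum_{l<L}A^{*l}(p_t+C^*C)A^l$ decrease to $q_t$. Hence there are $L$, $\theta>0$ and a continuous $\chi\ge\one_{[0,\theta]}$ with $\tau(\chi(S_L))<e^{-t}+\eps/2$. It follows that for some $j\ge\max(L,1/\theta)$, in the $j$th counterexample, the expected number of eigenvalues of $S_{\Omega_0,L}$ in $[0,\theta]$ is less than $(e^{-t}+\eps/2)n_j$. Since $S_{\Omega_0,j}\ge S_{\Omega_0,L}$, the same bound holds for the eigenvalues of $S_{\Omega_0,j}$ in $[0,1/j]$. This contradicts the choice of the counterexample.
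\end{proof}

\begin{proof}[Proof of Theorem \ref{rand}]
Take $L$ from Proposition \ref{few}. For each outcome, apply Lemma \ref{repair2} to $S_{\Omega_0,L}$, with $\eps/2$ and $\theta=1/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
Choose $0<\xi<1$ with $h(\xi)+2\xi\le\eps$. The weight $\max(w,\xi)$ is $\eta$-admissible, and its mean $a$ satisfies $\max(\bar w,\xi)\le a\le\bar w+\xi$. Let $t$ be the least multiple of $\xi$ with $t\ge\log(1/a)$. Only finitely many values of $t$ can occur, so Theorem \ref{rand}, with $\xi$ in place of $\eps$, gives constants that depend only on $\eta$ and $\eps$. As $h$ is increasing and subadditive,
\[
n^{-1}\E|\Omega_0\cup\Omega_1|\le ta+e^{-t}+\xi\le h(a)+2\xi\le h(\bar w)+\eps .
\]
Choose an outcome for which $\Omega=\Omega_0\cup\Omega_1$ has at most the average size, and use $2S_{\Omega,L}\ge S_{\Omega_0,L}+P_{\Omega_1}$.
\end{proof}

\subsection{Remark on sharpness}\label{sharp}

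For a fixed matrix and small $\eta$, compactness shows that $n_\eta(E)=\max_\la\dim(\ker(A-\la)\cap\ell^2(E))$. For the cyclic shift on $\C^n$, every nonempty set is sampling and $\delta(A)=m(A)=1/n$. So the lower bound $m(A)\le\delta(A)$ is attained.

To see that $h$ is asymptotically optimal, including the constant, we use random hypergraphs as in \cite{Alon}. Fix $0<b<1$ and let $n\to\infty$. For $j\le n$, let $E_j$ contain $j$, and contain each other site independently with probability $b$. Let $k$ be the largest integer with $(1-b)^k\ge n^{b-1}$. The probability that some set of size $k$ meets every $E_j$ is at most $n^k\exp(-(n-k)n^{b-1})$, which tends to $0$. So we can choose the $E_j$ so that no such set exists and $\min_j|E_j|\sim bn$.

The vectors $u_j=e_j+\frac1{2n}\one_{E_j}$ form a basis. Define $Au_j=ju_j$. Then $m(A)=1/\min_j|E_j|$. Every sampling set meets every $E_j$, so
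\[
\frac{\delta(A)}{h(m(A))}\ge\frac{k/n}{h(m(A))}\longrightarrow\frac{b(1-b)}{-\log(1-b)} .
\]
The last expression tends to $1$ as $b\to0$.

\section{Dynamical sampling in infinite dimensions}\label{ID}

We return to the notation $S_{\Omega,L}=\sum_{l<L}A^{*l}P_\Omega A^l$.

\subsection{General bounded operators}

Because the constants in Theorem \ref{fin} do not depend on the dimension, that theorem extends to every operator.

\begin{theorem}\label{window}
Given $\eta,\eps>0$, there are $L\in\N$ and $0<c\le1$ with the following property. Let $A$ be a contraction on $\ell^2(I)$, let $w$ be $\eta$-admissible, and let $F\subseteq I$ be finite and nonempty. Then there is $\Omega_F\subseteq F$ such that $\Omega_F\cup F^c$ is $(L,c)$-sampling and
\[
|\Omega_F|\le\big(h(w(F)/|F|)+\eps\big)|F| .
\]
\end{theorem}

As a consequence we obtain our answer to Problem \ref{prob}.

\begin{theorem}\label{main}
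Every bounded operator $A$ on $\ell^2(I)$ satisfies
\[
m(A)\le\delta(A)\le h(m(A)).
\]
In particular, $\delta(A)=0$ if and only if $m(A)=0$, and $\delta(A)<1$ if and only if $m(A)<1$.
\end{theorem}

\begin{corollary}\label{lower}
Let $A$ be a bounded operator on $\ell^2(\N)$ and let $\rho>h(m(A))$. Then there is a sampling set $\Omega$ with $\liminf_n|\Omega\cap[1,n]|/n\le\rho$.
\end{corollary}

\begin{remarks}
The number $m(A)$ is often easy to find.

(i) If $V\subseteq\ell^2(E)$, then $\dim V=\sum_{i\in E}\sup\{|f(i)|^2:f\in V,\ \|f\|\le1\}$. So $m(A)=0$ whenever unit vectors with $\|(A-\la_n)f_n\|\to0$ must satisfy $\|f_n\|_\infty\to0$. This holds if $A$ is normal and the spectral measures of the $e_i$ give uniformly small mass to small disks.

(ii) Let $A$ be a contraction on $\ell^2(\N)$ with $A_{ij}=0$ for $i>j+1$ and $|A_{j+1,j}|\ge a>0$. The submatrix of $A-\la$ with rows $E+1$ and columns $E$ is triangular. Its determinant gives $a^{|E|}\le\eta^{n_\eta(E)}3^{|E|}$ for $\eta\le1$. Hence $m(A)=0$, whatever the other entries are.

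(iii) If $I$ is infinite and $A$ is compact, then $Ae_i\to0$, so $\delta(A)=m(A)=1$.
\end{remarks}

\begin{proof}[Proof of Theorem \ref{window}]
On $\ell^2(F)$ let $B=P_FAP_F$ and $C=(P_FA^*P_{F^c}AP_F)^{1/2}$. For $f\in\ell^2(F)$ we have $\|(A-\la)f\|^2=\|(B-\la)f\|^2+\|Cf\|^2$. So $w|_F$ is $\eta$-admissible for $(B,C)$. Let $\Omega_F$, $L_0$ and $c_1$ be given by Theorem \ref{fin}, and put $\Omega=\Omega_F\cup F^c$.

For $g\in\ell^2(I)$ let $f_l=P_FA^lg$ and $y=\max_{l\le L_0}\|P_\Omega A^lg\|$. For $l<L_0$ we have $\|A^lg-f_l\|\le y$, and therefore
\[
\|f_{l+1}-Bf_l\|\le y,\qquad\|Cf_l\|=\|P_{F^c}Af_l\|\le2y,\qquad\|P_{\Omega_F}f_l\|\le y .
\]
The first inequality gives $\|f_l-B^lf_0\|\le ly$. So $\|CB^lf_0\|$ and $\|P_{\Omega_F}B^lf_0\|$ are at most $(L_0+1)y$, and $c_1\|f_0\|^2\le2L_0(L_0+1)^2y^2$. Since $\|g\|^2\le\|f_0\|^2+y^2$, the theorem holds with $L=L_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
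Assume $\|A\|\le1$. Let $\rho>\delta(A)$ and take $L,c$ from the definition of $\delta(A)$. Lemma \ref{nec} gives a single $\eta$ with $n_\eta(F)\le\rho|F|$ for all finite $F$. Thus $m(A)\le\rho$. Conversely, the constant weight $m_\eta=\sup_En_\eta(E)/|E|$ is $\eta$-admissible. Theorem \ref{window} gives $\delta(A)\le h(m_\eta)$, and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lower}]
Assume $\|A\|\le1$. Let $F_j=\N\cap(j!,(j+1)!]$. By Theorem \ref{main} there are $L,c$ and sets $J_j\subseteq F_j$ with $|F_j\setminus J_j|\le\rho|F_j|$ such that each $\N\setminus J_j$ is $(L,c)$-sampling. Put $S=S_{\N,L}$, so that $1\le S\le L$. The positive operators $X_j=S^{-1/2}S_{J_j,L}S^{-1/2}$ have finite rank and norm at most $1-c/L$, and they tend to $0$ strongly. For $X\ge0$ of finite rank,
\[
\|X+X_j\|\le\max(\|X\|,\|X_j\|)+\|X^{1/2}X_j^{1/2}\|,
\]
and the last term tends to $0$. So we can choose a subsequence inductively whose partial sums all have norm less than $1-c/(2L)$. Let $\Omega$ be the complement of the union of the corresponding sets $J_j$. Then $S_{\Omega,L}\ge c/(2L)$, and $|\Omega\cap[1,(j+1)!]|\le j!+\rho(j+1)!$ along the subsequence.
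\end{proof}

\subsection{Local operators and Beurling density}

When the sites have a geometry, one wants a sampling set that is sparse everywhere at once. Let $I=\Z^d$, and let $Q$ range over the cubes of side $R$. Call $A$ \emph{local} if
\[
\sigma_R:=\sup_Q|Q|^{-1/2}\|AP_Q-P_QA\|_{\HS}\longrightarrow0\qquad(R\to\infty).
\]
It suffices that $\sup_i\sum_{|j-i|>R}(|A_{ij}|^2+|A_{ji}|^2)\to0$, at any rate. Thus bounded band matrices and bounded convolution operators are local, and so are their sums, products and norm limits.

The upper Beurling density of a weight is $D^+(w)=\limsup_{R}\sup_Qw(Q)/|Q|$, and $D^+(\Omega)=D^+(\one_\Omega)$. Define
\begin{align*}
D(A)&=\inf\{D^+(\Omega):\Omega\text{ is a sampling set}\},\\
D_*(A)&=\inf\{D^+(w):w\text{ is admissible}\}.
\end{align*}
The constraints that define $D_*(A)$ are linear in $w$ and involve only the numbers $n_\eta(E)$. Constant weights show that $D_*(A)\le m(A)$.

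\begin{theorem}\label{local}
If $A$ is a local operator on $\ell^2(\Z^d)$, then
\[
D_*(A)\le D(A)\le h(D_*(A))\le h(m(A)).
\]
In particular, $A$ has sampling sets of arbitrarily small upper Beurling density if and only if $D_*(A)=0$.
\end{theorem}

\begin{proof}
Assume $\|A\|\le1$. The first inequality is Lemma \ref{nec}. For the second, let $w$ be $\eta$-admissible, let $0<\eps<1$, and take $L,c$ from Theorem \ref{window}. Tile $\Z^d$ by cubes $Q$ of side $R$. If $R$ is large, each tile contains a set $\Omega_Q$ with
\[
|\Omega_Q|\le\big(h(D^+(w))+2\eps\big)|Q|,\qquad S_Q:=S_{\Omega_Q\cup Q^c,L}\ge c .
\]
Let $\Omega=\bigcup_Q\Omega_Q$, $S=S_{\Omega,L}$ and $P=\one_{[0,c/2]}(S)$.

Fix a tile and write $s=\sigma_R|Q|^{1/2}$. The commutator of $A^l$ with $P_Q$ has Hilbert--Schmidt norm at most $ls$. Since $S_Q-S=\sum_{l<L}A^{*l}P_{Q^c\setminus\Omega}A^l$, it follows that
\[
\|P_{Q^c}SP_Q\|_{\HS}\le L^2s,\qquad\|(S_Q-S)P_Q\|_{\HS}\le L^2s .
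\]
Put $X=PP_Q$ and $M=P_QS_QP_Q\ge cP_Q$. Then
\[
SX-XM=P\big(P_{Q^c}SP_Q-P_Q(S_Q-S)P_Q\big).
\]
Also $\|XM\|_{\HS}\ge c\|X\|_{\HS}$ and $\|SX\|_{\HS}\le\frac c2\|X\|_{\HS}$. Hence
\[
\|PP_Q\|_{\HS}\le4c^{-1}L^2\sigma_R|Q|^{1/2}.
\]
The constants $L$ and $c$ do not depend on $R$. So Lemma \ref{repair} applies when $R$ is large. It gives a set $\Omega'$ with $|\Omega'\cap Q|\le\eps|Q|$ for all tiles, such that $S+P_{\Omega'}$ is bounded below. Then $\Omega\cup\Omega'$ is $L$-sampling, and $D^+(\Omega\cup\Omega')\le h(D^+(w))+3\eps$.
\end{proof}

\subsection{Convolution operators and the number of iterations}\label{conv}

Translation invariance allows us to fix $L$ in advance. Let $\Gamma$ be a countable group. A \emph{convolution operator} is a bounded operator on $\ell^2(\Gamma)$ that commutes with the left translations. It need not be normal. These operators form a von Neumann algebra with the trace $\tau(T)=\langle Te_g,e_g\rangle$, which does not depend on $g$. Let $m_\Gamma(A)$ be the supremum over $\la$ of the trace of the projection onto $\ker(A-\la)$. For $\Gamma=\Z^d$ this is the largest measure of a level set of the symbol.

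\begin{theorem}\label{group}
There is an absolute constant $c_2>0$ with the following property. Let $A$ be a convolution operator on a countable group $\Gamma$, let $L\in\N$, and put $\rho=\max\{1/L,m_\Gamma(A)\}$.
\begin{enumerate}
\item[i)] The group can be partitioned into $r\ge c_2/(\rho\log(2/\rho))$ sets, each of which is $L$-sampling. If $\Gamma=\Z^d$, these sets can be chosen with upper Beurling density at most $2/r$.
\item[ii)] If $\Gamma$ is amenable, $(F_n)$ is a right F\o lner sequence and $\Omega$ is $L$-sampling, then $\liminf_n|\Omega\cap F_n|/|F_n|\ge\rho$. In particular, there are at most $1/\rho$ disjoint $L$-sampling sets.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) If $A$ has no eigenvalues, then $\rho=1/L$. So $\Gamma$ splits into at least $c_2L/\log(2L)$ networks of sensors, and each network recovers every signal from $L$ time samples.

(ii) The logarithm cannot be removed from the statement. Let $\Gamma=\Z_2^k\times\Z_2^k$, with characters $\chi_{a,b}$. Give $\chi_{a,0}$ and $\chi_{a,a}$ the same eigenvalue for each $a\ne0$, with no other coincidences. Then $\rho=2\cdot4^{-k}$ for large $L$. If $|\Omega|<k$, some $a\neq0$ is orthogonal to the second coordinates of all points of $\Omega$, and the eigenvector $\chi_{a,0}-\chi_{a,a}$ vanishes on $\Omega$. Hence $r\le4^k/k$.
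\end{remarks}

\begin{proof}[Proof of Theorem \ref{group}]
i) Replacing $L$ by $\lceil1/\rho\rceil\le L$, we may assume that $1/\rho\le L\le2/\rho$. Let $O_gf=(A^lf(g))_{l<L}\in\C^L$. For an $L\times L$ matrix $W\ge0$ put
\[
S(W)=\sum_{g\in\Gamma}O_g^*WO_g=\sum_{a,b<L}W_{ab}A^{*a}A^b .
\]
For $y\in\C^L$ let $u_y=\sum\overline{y_a}z^a$. Then $S(yy^*)=u_y(A)^*u_y(A)$ and $O_g^*y=u_y(A)^*e_g$. We look for a $W$ such that no single sensor contributes much to $S(W)$. We find it by minimizing
\[
\Phi(W)=\tau(\log S(W))-3\rho\log\det W
\]
over the positive definite matrices $W\le1$.

We first show that the minimum exists. If $u\ne0$ has degree at most $k$, factoring it shows that the projection onto $\ker u(A)$ has trace at most $k\rho$. By compactness of the unit sphere of $\C^L$, there is $0<\theta\le1$ such that
\begin{equation}\label{small}
\tau\big(\one_{[0,\theta)}(S(yy^*))\big)\le(k+1)\rho\qquad\text{if }\|y\|=1\text{ and }\deg u_y\le k<L .
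\end{equation}
Indeed, if $y_n\to y$ and $\theta_n\to0$, the upper limit of the corresponding left sides is at most the trace of the projection onto $\ker u_y(A)$.

Let $t_1\le\dots\le t_L$ be the eigenvalues of $W$, and let $k(s)$ be the number of them that are less than $s$. We claim that
\begin{equation}\label{count}
\tau\big(\one_{[0,\theta s)}(S(W))\big)\le2\rho\,k(s),\qquad0<s\le1 .
\end{equation}
If $k(s)=0$, this holds because $S(W)\ge t_1\ge s$. If $k(s)=L$, it holds because $\rho L\ge1$. Otherwise put $k=k(s)$. The eigenvectors for $t_{k+1},\dots,t_L$ span a space of dimension $L-k$, which contains a unit vector $y$ with $\deg u_y\le k$. Then $S(W)\ge sS(yy^*)$, and \eqref{count} follows from \eqref{small}.

Integrating \eqref{count} against $ds/s$ gives $\tau(\log S(W))\ge\log\theta+2\rho\log\det W$. Thus $\Phi(W)\to\infty$ as $\det W\to0$, and $\Phi$ has a minimizer $W$. Put $S=S(W)$, which is invertible.

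Let $v\in\C^L$ be a unit vector and let $y=W^{1/2}v$. The matrices $W-syy^*$, $0\le s<1$, are competitors with determinant $(1-s)\det W$. Differentiating $\Phi$ at $s=0$ gives, for every $g$,
\[
3\rho\ge\tau\big(S^{-1}S(yy^*)\big)=\tau\big(u_y(A)S^{-1}u_y(A)^*\big)=\|S^{-1/2}O_g^*W^{1/2}v\|^2 .
\]
So the operators $B_g=S^{-1/2}O_g^*WO_gS^{-1/2}$ have norm at most $3\rho$ and rank at most $L$, and their sum is the identity.

Let $r$ be the largest power of two with $3r\rho\log(2L+2)\le c_0$. If there is none, take $r=1$ and the trivial partition. Since $2L+2\le(2/\rho)^3$, in both cases $r\ge c_2/(\rho\log(2/\rho))$ with $c_2=c_0/18$. In the first case Lemma \ref{part} gives a partition into $r$ sets $\Omega_j$ with
\[
S_{\Omega_j,L}\ge\sum_{g\in\Omega_j}O_g^*WO_g\ge\frac S{2r}\ge\frac{t_1}{2r}.
\]
If $\Gamma=\Z^d$, tile it by equal cubes with $|Q|\ge1/\rho$ and apply Lemma \ref{part} instead to $B_g\oplus|Q|^{-1}e_Qe_Q^*$, $g\in Q$. Then we also have $|\Omega_j\cap Q|\le2|Q|/r$ for every tile.

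ii) Write $F=F_n$ and let $c$ be the constant in \eqref{samp}. A convolution operator $T$ has a square summable kernel, so $\|P_{F^c}TP_F\|_{\HS}^2=o(|F|)$. Let $V$ consist of the $f\in\ell^2(F)$ with $O_gf=0$ for all $g\in\Omega\cap F$. Summing \eqref{samp} over an orthonormal basis of $V$, we get
\[
c\big(|F|-L|\Omega\cap F|\big)\le c\dim V\le\sum_{l<L}\|P_{F^c}A^lP_F\|_{\HS}^2=o(|F|).
\]
This gives the lower bound $1/L$.

Next let $P$ be the projection onto $\ker(A-\la)$ and put $M=P_FPP_F$. Then $\tr M=\tau(P)|F|$ and $\tr(M-M^2)=\|P_{F^c}PP_F\|^2_{\HS}=o(|F|)$. So for fixed $0<\xi<1$, at least $(\tau(P)-o(1))|F|$ eigenvalues of $M$ exceed $1-\xi$. On the span of the corresponding eigenvectors, $\|(A-\la)f\|\le\|A-\la\|\sqrt\xi\,\|f\|$. For small $\xi$, Lemma \ref{nec} gives $|\Omega\cap F|\ge(\tau(P)-o(1))|F|$. Taking the supremum over $\la$ completes the proof.
\end{proof}

\end{document}
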